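\documentclass[english]{amsart}

\usepackage{amsmath,amssymb,enumerate}
\usepackage[T1]{fontenc}
\usepackage{babel}

\newtheorem{lemma1}{}[section]
\newenvironment{lemma}{\begin{lemma1}{\bf Lemma.}}{\end{lemma1}}
\newenvironment{theorem}{\begin{lemma1}{\bf Theorem.}}{\end{lemma1}}
\newenvironment{remark}{\begin{lemma1}{\bf Remark.}\rm}{\end{lemma1}}

\newcommand{\id}{{\rm id}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\sO}{\mathcal{O}}
\newcommand{\sN}{\mathcal{N}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\codim}{\operatorname{codim}}

\title[Normal split divisors: a short proof]{Normal split divisors in rational homogeneous spaces: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Floris and H\"oring on divisors with split normal sequence in rational homogeneous spaces. It consists in comparing the rank of a Jacobian matrix at two points.
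\end{abstract}

\maketitle

\section{Introduction}

Let $X=G/P$ be a rational homogeneous space. A submanifold $M \subset X$ is called \emph{normal split} if
$$
0 \rightarrow T_M \rightarrow T_X \otimes \sO_M \rightarrow \sN_{M/X} \rightarrow 0
$$
is a split exact sequence. Floris and H\"oring showed that such a submanifold is again rational homogeneous \cite{FH22}. For $\dim M \geq 2$ there are finer results in several ambient spaces:
\begin{itemize}
\item in $\PP^n$ only linear subspaces occur, by van de Ven \cite{vdV59};
\item in a smooth quadric $Q^n$ only linear subspaces and linear sections occur, by Jahnke \cite{Jah05};
\item in an irreducible Hermitian symmetric space only Hermitian symmetric spaces occur, by Ding \cite{Din22}.
\end{itemize}

The purpose of this note is to simplify the proof of the following theorem, which deals with divisors in an arbitrary $X$.

\begin{theorem}\label{thm:main} {\rm (Floris--H\"oring \cite[Thm.~1.1]{FH24})}
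Suppose that $M$ is a normal split smooth prime divisor in a rational homogeneous space $X$. Then $M=\varphi^*N$, where $\varphi\colon X \rightarrow U$ is a locally trivial fibration onto $U \simeq \PP^n$ or $U \simeq Q^n$, and $N$ is a normal split smooth divisor in $U$.

For $n \geq 3$ the divisor $N$ is a hyperplane section. For $n=2$ it is a line in $\PP^2$, or a curve of bidegree $(1,a)$ or $(a,1)$ in $Q^2=\PP^1 \times \PP^1$, with $a \geq 1$.
\end{theorem}

The heart of the matter is the case where $M$ is ample and $\dim X \geq 3$. The proof in \cite{FH24}, the only one we know of, begins with an argument of Beauville and M\'erindol \cite{BM87}: in the embedding defined by $M$, the tangent spaces of $X$ along $M$ have a common point $p$. Since $X$ is cut out by quadrics, this point yields an involution of $X$, unless $X$ is a linear space. Most of \cite{FH24} is then devoted to the resulting double cover. For Picard number one the authors apply a theorem of Hwang and Mok \cite{HM99}. For higher Picard number they analyse the Mori contractions, using among other things \cite{FH22}, results of Koll\'ar and Sommese, and the Mori--Mukai classification of Fano threefolds.

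We keep the point $p$ and replace everything that follows it by one observation. The Jacobian matrix of the quadrics containing $X$ has rank at most one at $p$, and rank $\codim X$ at the points of $X$. But $X$ lies in the closure of every $G$-orbit of the ambient projective space, so the rank is minimal on $X$. Hence $\codim X \leq 1$, and $X$ is a projective space or a quadric.

This needs no involution, no Mori theory and no distinction according to the Picard number. Apart from textbook facts on algebraic groups and on surfaces, the only input is Kodaira vanishing. In particular we use none of the results on normal split submanifolds quoted above, and we prove what we need about quadrics.

The individual tools are known. The construction of $p$ and the idea of testing it against the quadrics containing $X$ are due to Beauville and M\'erindol, and were applied to homogeneous spaces in \cite[Prop.~3.2]{FH24}. Lemma~\ref{lem:quadrics} is a weak form of a theorem of Kostant. Bounding a rank by specialising to a minimal orbit is a standard device in representation theory (see \cite{DFL26} for a recent instance). What is new is its application to the Jacobian matrix at $p$. The reduction to the ample case in Section~\ref{sec:proof} is a condensed form of \cite[Sect.~4]{FH24}, which in turn follows \cite[Sect.~1.4]{Jah05}.

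\section{Notation and basic facts}

The ground field is $\C$, and $\PP(V)$ is the space of lines in a vector space $V$. Fibrations have connected fibres and are allowed to be isomorphisms. Hyperplane sections are scheme-theoretic. We view a splitting of the normal sequence as a right inverse $\sN_{M/X} \rightarrow T_X \otimes \sO_M$ of the projection.

Throughout, $G$ is a connected, simply connected, semisimple group with Lie algebra $\g$. We use three standard facts, for which we refer to \cite[\S 23.3]{FuHa91} and \cite[Part~II]{Jan03}.
\begin{enumerate}[(A)]
\item Parabolic subgroups are connected. If $P \subset P'$ are parabolic, then the map $G/P \rightarrow G/P'$ is a locally trivial fibration with fibre $P'/P$.
\item (Borel--Weil) Every line bundle on $G/P$ is $G$-linearised, and its space of sections is zero or an irreducible $G$-module.
\item If $V$ is an irreducible $G$-module, the orbit $U$ of the highest weight line is the only closed orbit in $\PP(V)$. Thus $U$ is contained in every non-empty closed $G$-invariant subset of $\PP(V)$.
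\end{enumerate}

Let $U \subset \PP(V)$ be as in (C). It spans $\PP(V)$ because $V$ is irreducible. Denote by $\widehat U \subset V \setminus \{0\}$ the cone over $U$, and by $\widehat T_x = \C x+\g x \subset V$ its tangent space at a point $x$. These spaces form a subbundle $\widehat T \subset V \otimes \sO_U$, which fits into the Euler sequence
\begin{equation}\label{eq:euler}
0 \rightarrow \sO_U(-1) \rightarrow \widehat T \rightarrow T_U(-1) \rightarrow 0.
\end{equation}
Let $I$ be the $G$-module of quadrics containing $U$, that is, of symmetric bilinear forms $q$ on $V$ with $q(u,u)=0$ for all $u \in \widehat U$.

\begin{lemma}\label{lem:quadrics}
For every $x \in \widehat U$ one has
$$
\widehat T_x=\{w \in V \mid q(x,w)=0 \text{ for all } q \in I\}.
$$
\end{lemma}

This is immediate from Kostant's theorem that $I$ generates the homogeneous ideal of $U$ (see \cite[Sect.~1.3]{GKR06}, and also \cite{Lic82}). To keep the note self-contained we check it directly on Kostant's equations.

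\begin{proof}
Call the right-hand side $K$. Differentiating $q(u,u)=0$ gives $\widehat T_x \subset K$. For the converse we may assume that $x$ is a highest weight vector, of weight $\lambda$. Then $K$ is stable under the maximal torus, so it suffices to show that every weight vector $w \in K$ of weight $\mu \neq \lambda$ lies in $\g x$.

With respect to the Killing form, choose an orthonormal basis $(t_i)$ of the Cartan subalgebra and root vectors $e_\alpha$ with $(e_\alpha,e_{-\alpha})=1$. The endomorphism
$$
A=\sum_i t_i \otimes t_i+\sum_{\alpha} e_\alpha \otimes e_{-\alpha}-(\lambda,\lambda)\,\id
$$
of $V \otimes V$ commutes with $G$ and kills $x \otimes x$. It therefore kills $u \otimes u$ for all $u \in \widehat U$. So the coordinates of $(u,v) \mapsto A(u \otimes v+v \otimes u)$ belong to $I$, and
$$
A(x \otimes w)+A(w \otimes x)=0.
$$
Apply $\xi \otimes \id$, where $\xi \in V^*$ takes the value $1$ on $x$ and vanishes on the other weight spaces. The first term becomes $(\lambda,\mu-\lambda)w$. The second becomes an element of $\g x$, as $\xi(w)=0$. Finally $|\mu| \leq |\lambda|$ and $\mu \neq \lambda$ imply $(\lambda,\mu-\lambda)<0$, so $w \in \g x$.
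\end{proof}

\section{Normal split divisors}

We now treat the essential case of Theorem~\ref{thm:main}.

\begin{theorem}\label{thm:ample}
Let $V$ be an irreducible $G$-module whose closed orbit $U \subset \PP(V)$ has dimension at least three. Assume that a smooth irreducible hyperplane section $N=U \cap \{h=0\}$, with $h \in V^*$, is normal split in $U$. Then $U$ is either $\PP(V)$ or a quadric hypersurface in $\PP(V)$.
\end{theorem}

\begin{proof}
For $v \in V$ let
$$
r(v)=\dim \{\, q(v,\cdot) \in V^* \mid q \in I \,\}
$$
be the rank at $v$ of the Jacobian matrix of the quadrics containing $U$. By Lemma~\ref{lem:quadrics},
\begin{equation}\label{eq:rank}
r(x)=\dim V-\dim \widehat T_x=\codim U \qquad \text{for all } x \in \widehat U.
\end{equation}

{\em Step 1. There is a non-zero $p \in V$ such that $p \in \widehat T_x$ for all $[x] \in N$.}
Since $\sN_{N/U} \simeq \sO_N(1)$, a splitting gives a non-zero section of $T_U(-1) \otimes \sO_N$. As $\dim N \geq 2$, Kodaira vanishing yields $H^1(N,\sO_N(-1))=0$. By the restriction of \eqref{eq:euler} to $N$, our section therefore lifts to a non-zero section of $\widehat T \otimes \sO_N \subset V \otimes \sO_N$. Since $N$ is projective and connected, the lift is a constant vector $p$.

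\smallskip

{\em Step 2. We have $r(p) \leq 1$.}
Let $q \in I$. By Step 1 and Lemma~\ref{lem:quadrics}, the linear form $q(p,\cdot)$ vanishes on $N$. The divisor of $h$ on $U$ is the reduced divisor $N$, so $q(p,\cdot)/h$ is a regular function on $U$, hence a constant. As $U$ spans $\PP(V)$, we obtain $q(p,\cdot) \in \C h$.

\smallskip

{\em Step 3. Specialisation to the closed orbit.}
The set
$$
Z=\{\, [v] \in \PP(V) \mid r(v) \leq 1 \,\}
$$
is closed, being defined by $2 \times 2$ minors. It is $G$-invariant because $I$ is, and it contains $[p]$. By (C) it contains $U$, so \eqref{eq:rank} gives $\codim U \leq 1$.

If $\codim U=1$, then $I \neq 0$ by \eqref{eq:rank}. So the irreducible hypersurface $U$ lies in a quadric. Since it is not a hyperplane, it is equal to that quadric.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

\begin{proof}
Write $X=G/P$ and set $V=H^0(X,\sO_X(M))^*$, an irreducible $G$-module by (B). The base locus of $|M|$ is a proper invariant subset of $X$, hence empty. Thus $|M|$ defines an equivariant morphism $X \rightarrow \PP(V)$, and its image is the closed orbit $U$. By (A) the map $\varphi\colon X \rightarrow U$ is a locally trivial fibration.

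By construction $M=\varphi^*N$ for a hyperplane section $N$ of $U$. The restriction $\psi\colon M \rightarrow N$ of $\varphi$ is again a locally trivial fibration, so $N$ is smooth and irreducible.

\smallskip

{\em Step 1. The splitting descends to $N$.}
The tangent map ${\rm d}\varphi$ identifies $\sN_{M/X}$ with $\psi^*\sN_{N/U}$. If $j$ is a splitting for $M$, then
$$
{\rm d}\varphi \circ j\colon \psi^*\sN_{N/U} \rightarrow \psi^*(T_U \otimes \sO_N)
$$
is therefore a right inverse of the pullback of the projection $T_U \otimes \sO_N \rightarrow \sN_{N/U}$. Apply $\psi_*$. Since $\psi_*\sO_M=\sO_N$, the projection formula gives a splitting
$$
j_N\colon \sN_{N/U} \rightarrow T_U \otimes \sO_N.
$$

{\em Step 2. The possible pairs $(U,N)$.}
Set $n=\dim U$. If $n \geq 3$, Theorem~\ref{thm:ample} finishes the proof. If $n=1$, then $U \simeq \PP^1$ and $N$ is a point. If $n=2$, then $U$ is a rational surface which, being homogeneous, has no curve of negative self-intersection. This leaves two cases.
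\begin{itemize}
\item $U \simeq \PP^1 \times \PP^1$. The ample curve $N$ has bidegree $(a,b)$ with $a,b \geq 1$. The non-zero map $j_N$ goes from a line bundle of degree $N^2=2ab$ to a sum of two line bundles of degrees $2a$ and $2b$. Hence $2ab \leq \max(2a,2b)$, that is, $a=1$ or $b=1$.
\item $U \simeq \PP^2$. Let $d$ be the degree of the plane curve $N$. As $T_{\PP^2} \simeq \Omega_{\PP^2}(3)$, the map $j_N$ is a non-zero section of $\Omega_{\PP^2}(3-d) \otimes \sO_N$. Suppose that $d \geq 2$. Multiplying by a non-zero form of degree $d-2$, we get a non-zero section of
$$
\Omega_{\PP^2}(1) \otimes \sO_N=\ker\bigl(H^0(\PP^2,\sO_{\PP^2}(1)) \otimes \sO_N \rightarrow \sO_{\PP^2}(1) \otimes \sO_N\bigr).
$$
This is a non-zero linear form vanishing on $N$, which is absurd. So $N$ is a line. \qedhere
\end{itemize}
\end{proof}

\begin{remark}
In Theorem~\ref{thm:ample} the splitting serves only to produce a non-zero section of $T_U(-1) \otimes \sO_N$, and the dimension hypothesis only to ensure $H^1(N,\sO_N(-1))=0$. The separate treatment of surfaces cannot be avoided. Indeed a smooth curve of bidegree $(1,a)$ in $\PP^1 \times \PP^1$, with $a \geq 1$, is a section of a ruling and hence normal split \cite[Ex.~2.2]{FH24}, while its linear system embeds the surface with codimension $2a-1$.
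\end{remark}

\begin{thebibliography}{FuHa91}

\bibitem[BM87]{BM87}
A.~Beauville and J.-Y.~M\'erindol, \emph{Sections hyperplanes des surfaces $K3$}, Duke Math. J. \textbf{55} (1987), 873--878.

\bibitem[DFL26]{DFL26}
C.~Ding, B.~Fu and Z.~Luo, \emph{Heisenberg equivariant compactifications of rational homogeneous varieties}, arXiv:2609.04685.

\bibitem[Din22]{Din22}
C.~Ding, \emph{Splitting submanifolds in rational homogeneous spaces of Picard number one}, arXiv:2012.14741.

\bibitem[FH22]{FH22}
E.~Floris and A.~H\"oring, \emph{Normal split submanifolds of rational homogeneous spaces}, arXiv:2210.13071.

\bibitem[FH24]{FH24}
E.~Floris and A.~H\"oring, \emph{Normal split divisors in rational homogeneous spaces}, arXiv:2412.15953.

\bibitem[FuHa91]{FuHa91}
W.~Fulton and J.~Harris, \emph{Representation theory. A first course}, Graduate Texts in Mathematics, vol.~129, Springer, 1991.

\bibitem[GKR06]{GKR06}
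A.~L.~Gorodentsev, A.~S.~Khoroshkin and A.~N.~Rudakov, \emph{On syzygies of highest weight orbits}, arXiv:math/0602316.

\bibitem[HM99]{HM99}
J.-M.~Hwang and N.~Mok, \emph{Holomorphic maps from rational homogeneous spaces of Picard number $1$ onto projective manifolds}, Invent. Math. \textbf{136} (1999), 209--231.

\bibitem[Jah05]{Jah05}
P.~Jahnke, \emph{Submanifolds with splitting tangent sequence}, Math. Z. \textbf{251} (2005), 491--507.

\bibitem[Jan03]{Jan03}
J.~C.~Jantzen, \emph{Representations of algebraic groups}, second ed., Mathematical Surveys and Monographs, vol.~107, Amer. Math. Soc., 2003.

\bibitem[Lic82]{Lic82}
W.~Lichtenstein, \emph{A system of quadrics describing the orbit of the highest weight vector}, Proc. Amer. Math. Soc. \textbf{84} (1982), 605--608.

\bibitem[vdV59]{vdV59}
A.~van de Ven, \emph{A property of algebraic varieties in complex projective spaces}, Colloque G\'eom. Diff. Globale (Bruxelles, 1958), Centre Belge Rech. Math., Louvain, 1959, 151--152.

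\end{thebibliography}

\end{document}
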